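\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\newcommand{\fr}{\mathfrak}
\newcommand{\case}[1]{\smallskip\noindent\underline{\bf #1}\ }
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}\ }
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Einstein metrics on flag manifolds with five summands]{The number of homogeneous Einstein metrics on the classical flag manifolds with five isotropy summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Arvanitoyeorgos, Chrysikos and Sakane that each flag manifold $\SO(n+2p+2)/(\U(1)\times\U(p)\times\SO(n))$ with five isotropy summands carries exactly five, six or eight invariant Einstein metrics up to isometry and scale. We also show that there are eight exactly when $n$ reaches an explicit threshold, which grows like $p^3/2$.
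\end{abstract}
\maketitle

\section{Introduction}

A Riemannian metric is Einstein if its Ricci tensor is a constant multiple of it. For invariant metrics on a generalized flag manifold $G/K$ this condition is an algebraic system with one unknown for each isotropy summand. Its positive solutions have been counted when there are at most four summands (see \cite{AC,ACS1} and the survey \cite{Ar}). For five summands the exceptional groups were settled in \cite{ACS,CS}. The remaining spaces are
\[
M_{n,p}=\SO(n+2p+2)/(\U(1)\times\U(p)\times\SO(n)),\qquad p\ge2,\ n\ge1,\ n\ne2 .
\]

Arvanitoyeorgos, Chrysikos and Sakane \cite{ACS} computed the Ricci tensor of $M_{n,p}$. They obtained at least two non-K\"ahler Einstein metrics, and at least four if $p=2$ and $n\ge7$. They found the exact number when $n+2p\le12$ (see \cite{Ch} for $M_{1,2}$), and conjectured that the total is always five, six or eight. Newton polytopes bound the number of complex solutions \cite{Gr,La} but do not single out the Riemannian ones, and the conjecture seems to have remained open (cf.\ \cite{Ar} and the introduction of \cite{La}).

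Let $E(n,p)$ be the number of invariant Einstein metrics on $M_{n,p}$ up to isometry and scale.

\medskip\noindent{\sc Theorem A.} {\it For every $M_{n,p}$ we have $E(n,p)\in\{5,6,8\}$. Exactly two of these metrics are K\"ahler.}

\medskip\noindent{\sc Theorem B.} {\it Put $n_8(2)=3$, $n_8(3)=6$ and
\[
n_8(p)=\left\lceil \frac{4p^3+8p^2-49p+2}{8}-\frac{35}{3p+9}\right\rceil\qquad(p\ge4).
\]
Then $E(n,p)=8$ if and only if $n\ge n_8(p)$. Moreover $E(n,p)=6$ if $p<n<n_8(p)$, and $E(n,p)=5$ if $n\le3$ and $(n,p)\neq(3,2)$.}

\medskip
For $p=4,\dots,8$ the thresholds are $23,56,107,177,271$. In the strip $4\le n\le p$ we prove that $E(n,p)$ is five or six, but we do not give a closed formula separating the two values.

We take from \cite{ACS} the Ricci tensor, the division of the solutions into types a and b, and the following counts from its Table 4, which cover all cases with $n+2p\le12$.

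\begin{center}
{\bf Table 1.} The small cases \cite{ACS}\\[2pt]
\begin{tabular}{c|l}
$E(n,p)$ & $(n,p)$\\ \hline
5 & $(1,2),(1,3),(1,4),(1,5),(3,3),(3,4)$\\
6 & $(4,3),(5,3),(4,4)$\\
8 & $(6,3)$, and $(n,2)$ for $3\le n\le8$
\end{tabular}
\end{center}

For $n+2p\ge13$ we use no Gr\"obner bases. We divide the solutions into four classes and count each by monotonicity, convexity or continuation in a parameter. One step is arithmetic. Two solutions merge along a curve in the $(n,p)$-plane, and an integer point on this curve would give seven metrics. We exclude such points by a sharp expansion of the curve, in the spirit of Runge's method.

The paper is organized as follows. Section 2 contains the Einstein equation and the isometry problem. Section 3 gives an estimate needed for both types. Sections 4 and 5 treat types a and b, and Section 6 completes the proofs.

\section{The Einstein equation}

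\subsection{The Ricci tensor}
Put
\[
q=p-1,\quad r=p+1,\quad N=n+2p,\quad c=n+r,\quad \nu=n+2,\quad \kappa=\frac{2r}N,\quad \beta=1-\kappa=\frac{n-2}N .
\]
From now on $N\ge13$. Order the summands as in \cite{ACS}, so that their $\fr t$-roots are $e_1-e_2,\ e_2,\ e_1,\ 2e_2,\ e_1+e_2$. An invariant metric is given by positive numbers $(x_1,\dots,x_5)$. We normalize $x_2=1$ and write $y=x_3$, $z=x_4$. By \cite[\S7]{ACS}, $4N$ times the Ricci components are
\begin{align*}
R_1&=\frac{2N}{x_1}+n\frac{x_1^2-1-y^2}{x_1y}+q\frac{x_1^2-x_5^2-z^2}{x_1x_5z},&
R_2&=2N-qz+\sum_{i=1,5}\frac{1-x_i^2-y^2}{x_iy},\\
R_3&=\frac{2N}y+p\sum_{i=1,5}\frac{y^2-1-x_i^2}{x_iy},&
R_4&=\frac{4p}z+nz+2\frac{z^2-x_1^2-x_5^2}{x_1x_5z},
\end{align*}
and $R_5$ is $R_1$ with $x_1,x_5$ interchanged. We use throughout the notation
\begin{gather*}
P=x_1x_5=u^2,\quad d=u-1,\quad \eta=-\xi=y-1,\quad D=P+y^2-1,\quad \gamma=2-D/P,\\
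v=2/z,\quad \varepsilon=v-1,\quad x=q\varepsilon,\quad X=x/v,\quad \theta=(x_1+x_5)/z,\quad \omega=\theta/y,\\
h=\omega D/P,\quad f=(\theta^2-1)/P,\quad H=D/(uy),\quad w=y/u,\quad \delta=d/u,\quad \sigma=d/y .
\end{gather*}
Note that $\Delta:=\theta^2-v^2P=(x_1-x_5)^2/z^2\ge0$, and that
\[
R_2/z=Nv-q-h,\qquad R_3/z=Nv/y-p\omega\gamma,\qquad R_4/z=rv^2+n-2f .
\]
The equations $R_2=R_4$, $R_2=R_3$ and $P(R_1+R_5)/2=R_2+(P-1)R_3$ become
\begin{gather}
h-2f=\varepsilon(n-2-r\varepsilon),\quad\text{equivalently}\quad \varepsilon(\nu-x)=h-2+2(1-\Delta)/P,\label{E1}\\
Nv\eta/y=q(1-\omega)+r\omega(1-\gamma),\label{E2}\\
4(P+\eta)=(x_1+x_5)(P-\eta^2+\kappa D/P).\label{E3}
\end{gather}
The remaining equation $R_1=R_5$ holds if $x_1=x_5$ ({\it type a}). If $x_1\ne x_5$ ({\it type b}), it is equivalent to the first of the following relations, and it implies the second:
\begin{equation}\label{E4}
n(P+\eta^2)=2y(2p-q\theta),\qquad R_1/z=n\omega+qf .
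\end{equation}
With $\varrho=\theta/(uv)\ge1$, equations \eqref{E3} and \eqref{E2} can be written as
\begin{equation}\label{AB}
\begin{aligned}
\mathcal A&:=y\big(H(\beta-d^2)-2d\xi\big)=2(P-\xi)(1-1/\varrho),\\
\mathcal B&:=n\xi-r\xi(y-d)/u-qd-Xy=(\varrho-1)\big(qu+r(1-y^2)/u\big).
\end{aligned}
\end{equation}

We will sometimes let one of $n,p$ increase through real values, starting from an admissible pair with $N\ge13$. Our estimates remain valid there. Suppose that the solutions of some class are nondegenerate and form a compact, relatively open set over each compact parameter interval. Then their number is constant by the implicit function theorem. We call this {\it continuation}.

\subsection{Isometries and K\"ahler--Einstein metrics}
\begin{lemma}\label{iso}
Two invariant metrics on $M_{n,p}$ are isometric if and only if they agree up to interchanging $x_1$ and $x_5$.
\end{lemma}
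\begin{proof}
Conjugation by a reflection in the first coordinate plane interchanges $x_1$ and $x_5$. For the converse we use Onishchik's theorem \cite[Ch.~4]{On}: if a compact simple group acts transitively on a simply connected manifold of positive Euler characteristic, and the action extends to an effective action of a larger compact connected group, then the manifold is $\mathbb CP^{2k-1}$, $\SO(2k)/\U(k)$, $S^6$ or the quadric $Q^5$. Since $b_2(M_{n,p})=2$, the identity component of each isometry group is the image of $\SO(N+2)$. So an isometry fixing the origin comes from an automorphism, and it permutes the $\fr t$-roots linearly. Such a map preserves $\pm e_2$, the only $\fr t$-roots whose doubles are $\fr t$-roots. Hence it preserves $\pm e_1$ as well.
\end{proof}

The K\"ahler--Einstein metrics correspond to the chambers of the $\fr t$-root system \cite{AP}. Up to isometry and scale they are
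\[
g_1=(r,\ n+q,\ N,\ 2(n+q),\ N+n+q),\qquad g_2=(r,\ c,\ n,\ 2c,\ c+n).
\]
Both are of type b. For $g_1$ we have $y>1$ and $v=\omega=1$. For $g_2$ we have $y<1$ and $D=0$.

\section{An estimate for $x_4$}

\begin{lemma}\label{gap}
Let $n\ge3$, and consider an Einstein metric with $0<d<y<1$ and $x>0$.

{\rm(i)} We have $x\notin[\nu/4,\nu/2]$.

{\rm(ii)} Let $x<\nu/4$. If $n=3$, then $r\varepsilon<1$. If $n\ge5$, or if $n=4$ and either $p\le7$ or $ry\le3$, then $2r\varepsilon<n-2$.
\end{lemma}
\begin{proof}
We have $0<\delta<w<1-\delta$ and $H=w+\sigma(2-\delta)=2\sigma+w(1-\sigma^2)<1+\sigma<2$. From $\mathcal A\ge0$ we get $d^2<\beta$. From $\mathcal B\ge0$ we get
\begin{equation}\label{I}
n\ge qw+2(w-\delta)+q\delta(d+y)/\xi+Xy/\xi\ \ge\ qy .
\end{equation}
Put $L=1+(q\delta+(2-\delta)X)/\nu$. Expanding, and then using \eqref{AB}, we find
\begin{equation}\label{J}
\nu u^2y\Big(H-\frac{2nw}\nu-2\delta L\Big)=2(P-1)\mathcal B-N\mathcal A=2y\Big(1-\frac1\varrho\Big)\Big(\frac{(P-1)q}v-NP\Big)\le0 .
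\end{equation}

Assume $x\le\nu/2$. Then $L\le2+\sigma$, and \eqref{J} gives $\sigma(2-\delta-2wL)<w$. This forces $\sigma\le(d+y)/\xi$. Indeed, otherwise $\sigma>w(1+\sigma)^2$, so $2w(1+\sigma)<1$ and $\sigma(2-\delta-2wL)>\sigma(1-\delta-2w)>w$. Now \eqref{I} gives $n\ge qw(1+\sigma^2)$, so $q\delta\le n/2$.

Since $h=\varrho vH$ and $\Delta=v^2P(\varrho^2-1)$, equation \eqref{E1} gives $\varepsilon(\nu-x)\le vH-2\delta(2-\delta)$. By \eqref{J},
\begin{equation}\label{G}
x(\nu-x)\le\frac{2n}\nu(q+x)w+2\delta x+2q\delta\Big(\delta-1+\frac{q\delta+2x}\nu\Big).
\end{equation}
Using $q\delta\le n\sigma$ and \eqref{I} we obtain
\begin{equation}\label{G2}
x(\nu-x)-\frac{2n^2}\nu\le\frac{2n}\nu\big((x-X-2)w+2\delta\big)+2\delta x+2q\delta\Big(\delta-1+\frac{2x}\nu\Big).
\end{equation}
Fix $w$ and $\delta$. In each of these inequalities the left side minus the right side is concave in $x$. So it suffices to refute them at the endpoints of an interval.

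(i) We use $\delta<\sqrt\beta/(1+\sqrt\beta)\le\delta_n$, with $\delta_n$ as in the table below. At $x=\nu/4$ the right side of \eqref{G2} is at most $(n+1)\delta_n$ for $n\le6$, and at most $(n+1)/2$ for $n\ge7$. Both bounds are less than $3\nu^2/16-2n^2/\nu$. At $x=\nu/2$ the right side is at most
\[
\frac{2n}\nu\Big(\frac{x^2}{q+x}-2\Big)w+\Big(\frac{4n}\nu+2n+2\Big)\delta .
\]
For $n\ge9$ this is at most $3n/2+1<\nu^2/4-2n^2/\nu$. For smaller $n$ we have:
\begin{center}
\begin{tabular}{c|cccccc}
$n$&3&4&5&6&7&8\\ \hline
$q\ge$&4&4&3&3&2&2\\
$\delta_n$&.2172&.2743&.3246&.3484&.3828&.3957\\
right side $\le$&2&3.3&4.8&6.3&8.4&10\\
left side $\ge$&2.6&3.6&5.1&7&9.3&12.2
\end{tabular}
\end{center}

(ii) Put $b=1/r$ if $n=3$, and $b=(n-2)/(2r)$ otherwise. If $\varepsilon\ge b$, then $qb<\nu/4$, and it remains to refute \eqref{G} at $\varepsilon=b$. In the rest of the proof $v,x,X$ take their values at this point.

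If $b\ge1/3$, then $n\ge6$. The right side of \eqref{G} divided by $q$ is then less than $\max(2nv/\nu,\,2b+1)$, which is less than $b(\nu-x)=b(n/2+3+2b)$.

Let $b<1/3$. By \eqref{I}, $rw+Xw/(1-w)\le n+\delta(2-q\sigma)$. Let $w_0\in(0,1)$ be the root of $rw_0+Xw_0/(1-w_0)=n$. Then $vw_0\le n/r$, because $q\ge rv-n$. Also $w\le w_0+\delta(2-q\sigma)_+/r$. So \eqref{G} would give
\[
b(\nu-x)\le\frac{2n}\nu vw_0+2\delta C,\qquad C=b-1+\delta+\frac{2x+q\delta+(2-q\sigma)_+\,nv/r}\nu .
\]
Here $q\delta+(2-q\sigma)_+nv/r\le n/2$, except that for $n=5$ we may only claim the bound $n/2+4b$.

If $n=3$, then $C<0$ and $b(\nu-x)>4/r>3.6/r$, a contradiction.

If $n=4$, then $C\le b/3+\delta-1/3<0$. For $r=6,7,8$ one checks that $w_0<3(5+2b)/(4r+4)$, which is a contradiction. If $ry\le3$, use $w\le3/r$ in \eqref{G} instead of $w_0$.

If $n\ge5$, then $C\le b+\delta-c_0$, where $c_0=3/14,\ 1/8,\ 0$ for $n=5$, $n=6$, $n\ge7$ respectively. Since $\delta^2<b(1-\delta)^2$, we would get
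\[
\frac n2+3+2b-\frac{4n^2}{n^2-4}\le2\delta+2(1-\delta)^2\Big(1-\frac{c_0}\delta\Big)_+ .
\]
For $n\ge7$ the right side is at most $2$, and for $n=6$ it is less than $1.3$; both are too small. For $n=5$ the left side exceeds $0.73+2b$. The right side is less than $0.72$ if $\delta\le0.26$. Otherwise it is less than $0.97$, while $b>0.123$.
\end{proof}

\section{Einstein metrics of type a}

Here $x_1=x_5=u$ and $\mathcal A=\mathcal B=0$. Put $\zeta=z/u$, $T=2-\zeta y$, $K=nu^2$, $\alpha=(u^2-\eta^2)/y$ and $m_0=H-2\delta(2-\delta)$. The equations $R_2=R_4$ and $R_1=R_4$ are
\begin{equation}\label{a1}
\varepsilon(n+2/P-x)=vm_0,\qquad (2-\zeta)(r-2q/\zeta)=K(\zeta-\alpha/P).
\end{equation}
The first is equivalent to $x(\nu-H-x)=qm_0$. The equations $\mathcal A=\mathcal B=0$ are equivalent to
\begin{equation}\label{a2}
qT=N(\beta-d^2+\eta^2),\qquad qTu^2=\eta\big(2r(1+y)-2Nu\big).
\end{equation}
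Eliminating $N$ gives
\begin{equation}\label{a3}
(2r-qT)\,\eta\,\big(2uy-(1+y)(u^2-\eta^2)\big)=qT(u+\eta)^2(u-\eta)(1+y-u).
\end{equation}

\begin{lemma}\label{loc}
We have $z<2\min(1,u)$ and $y\ne1$. If $y<1$, then $H>0$; moreover $0<d<y$ for $n\ge3$, and $-\xi/2<d<0$ for $n=1$. If $y>1$, then $n\ge3$, $d^2<\beta$ and $\eta<u<\kappa$.
\end{lemma}
\begin{proof}
If $u\ge1$, then $m_0>0$. If $u\le1$, then $\alpha<2P$. So \eqref{a1} gives the bound on $z$. If $y=1$, then \eqref{a2} gives $z=2u$, which is impossible.

Let $y<1$ and $u<1$. Then $T>0$, and \eqref{a3} gives $u^2-\xi^2\ge2uy/(1+y)$. This implies $u>y$ and $0<H<1$, so $\beta=d^2+2d\xi/H<0$ and $n=1$. Also \eqref{a2} gives $u>(1+y)/2$.

Let $y<1\le u$. The same formula for $\beta$ gives $n\ge3$ and $d>0$. If $d\ge y$, then $H\le2d/y$, so $y\le d^2+y\xi\le\beta$. Hence $d^2+y(1+\xi)\le2\beta$. But \eqref{a2} says that $N(d^2+y(1+\xi))=2n+q\zeta y>2n$.

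Let $y>1$ and $u\ge1$. By \eqref{a2}, $\eta^2<d^2+1$. Suppose $n\ge3$. Then $H>2\eta/d$, while $H=2-(1-(\eta-d)^2)/(uy)$. Hence $\eta<d$, and $\mathcal B=0$ gives $Xy<\eta(r-n)-qd<0$, a contradiction. Suppose $n=1$. Then $q\ge5$, and \eqref{a1} gives $m_0\le(1+2/P)^2/20$. This fails for $u\le\sqrt2$, since $H\ge u$. It fails for $\sqrt2\le u\le3$, since $H\ge2\sqrt{1-1/P}$. For $u>3$ we have $\eta<d+1/4$, and $\mathcal B=0$ again gives $X<0$.

So $y>1$ implies $u<1$. Then $\mathcal A=0$ gives $\beta>d^2$, and hence $T>0$. Now \eqref{a3} gives $\alpha>0$. Finally $\mathcal A=0$ is equivalent to $(\kappa-u)H=(1-u)\alpha$.
\end{proof}

\subsection{The case $x_3<x_2$}
\begin{prop}\label{A1}
There are exactly two Einstein metrics of type a with $y<1$.
\end{prop}
\begin{proof}
We first prove nondegeneracy. Put $\Omega=(1-y^2)/P$ and $J=\nu-H-2x$. Along the curve $\mathcal A=0$ let $s=y\,du/dy$. Then
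\begin{equation}\label{s}
s\big(y^2/d+1-u\Omega+DH/\xi\big)=2y^2-D+Dy/\xi .
\end{equation}
Differentiating $\mathcal B=0$ gives $(y/z)\,dz/dy=vB$, where
\[
qB=r\xi/u+(qd+X)/\xi+s(q-r\Omega)/y .
\]
Differentiating $R_2=R_4$, we see that a solution is nondegenerate if
\[
\mathcal T(s):=JvB+2w-H+s\big((1+\Omega)/y-2z/u^3\big)\ne0 .
\]

\case{Case of $n\ge3$.} We collect four estimates.

(a) We have $s\le d/\xi$. By \eqref{s} this reduces to $(u+1)(2y-1)\le DH/\xi$, which follows from $DH\ge u^3y^3$. If $s<0$, then $y<1/2$, $D>2y^2$ and $|s|H\le1-2y$.

(b) Since $R_3y>2n$ and $R_2=2(c-H+X)$, we have $y>n/(c-H+X)>n/N$. Also $\beta\ge d(d+\xi)$, so $\sigma^2<(n-2)(c-H+X)/(nN)$.

(c) If $y\ge2/3$, then $n\ge5$ and $d>1/5$. Indeed, for $q\ge5/2$ the equation $\mathcal B=0$ gives $n>2r/3$. So in all cases $n\ge5$ and $\beta>1/6$. But $d\le1/5$ would give $\beta=d^2+2d\xi/H<0.161$.

(d) At $s=d/\xi$ we have $B\ge Y+X/(q\xi)$, where $Y=\xi/u+k_1d/\xi$ and $k_1=2-(1+2/q)\Omega$. This uses $\sigma(1+y)\le u$. By (b), $k_1>0$. Moreover
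\[
\mathcal T(d/\xi)=JvB+w+\sigma(y-d)/P+(1-2z/u^3)d/\xi .
\]

By Lemma \ref{gap}, either $x<\nu/4$ or $x>\nu/2$.

Let $x<\nu/4$. Then $L\le2$. Equality in \eqref{J} reads $(D/y^2-1)(1-2yL/(u+1))=(n-2)/\nu$, so $s\ge0$ by \eqref{s}. From (b) and $2\sigma\le H<1+\sigma$ we get $\sigma\le n/6$ and $J>n/2-\sigma\ge\max(2\sigma,1)$, and also $J>7/4$ if $n\ge5$. Hence $u\mathcal T(0)\ge y(1-\sigma)^2>0$. By (d), with $4/P\le4-4d$ for $n\le4$ and $4/P\le4-3d$ for $n\ge5$,
\[
u\mathcal T(d/\xi)\ge
\begin{cases}
1-d(2.5-7d)/\xi&(n\le4),\\
1-d(4.75-5.25y^2-7.5d)/\xi&(n\ge5).
\end{cases}
\]
Maximizing the subtracted terms over $d$, and using (c) in the first line, shows that both are positive. Since $\mathcal T$ is affine in $s$, we get $\mathcal T(s)>0$.

Let $x>\nu/2$. Then $J<-H$, and $2\varepsilon>y+2/q$ by \eqref{I}. If $s<0$, then (a) gives $B>0$, $H>2w$ and $(1+\Omega)u^3>4y$, so $\mathcal T(s)<0$. At $s=0$ we have $vB\ge\xi+2\varepsilon>1$, so $\mathcal T(0)<0$. At $s=d/\xi$ we have $vB\ge vY+\varepsilon/\xi$ and $Y\ge\xi-1/q$. Treating $v\le2$ and $v>2$ separately gives $vB>1$. Also $Y\ge w/2$, by (c) when $y>2/3$, so $2vB>y/\xi+w$. Therefore
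\[
-\mathcal T(d/\xi)>H(vB-1)+\sigma(2-w-y/\xi)\ge\sigma(2vB-w-y/\xi)>0 .
\]
Thus $\mathcal T(s)<0$.

\case{Case of $n=1$.} Here $p\ge6$. From $\mathcal B=0$ we get $1>y(r-q|d|/\xi)$. Together with $|d|<\xi/2$ and $|d|(1+u)<y^2$, this gives first $y<2/9$, and then $y<0.148$, $|d|<0.012$ and $qw<1.05$. Since $m_0\le w$, we have $J^2=(3-H)^2-4qm_0>3.9$. By \eqref{s}, $|s|\le1.12y^2$. Hence $B>0.8$, and the terms of $\mathcal T$ other than $JvB$ sum to less than $0.8$ in absolute value. So $\mathcal T\ne0$.

\smallskip
Now fix $n$ and increase $p$. Lemma \ref{loc} and the bounds above give the compactness needed for continuation. As $p\to\infty$, the variables $x,\ qy,\ d/y^2$ stay bounded. In these variables $\mathcal B=0$, \eqref{J} and \eqref{a1} extend smoothly to $1/q=0$, where they become
\[
qy=n,\qquad 2d/y^2=(n-2)/\nu,\qquad x(\nu-x)=2n^2/\nu .
\]
This system has two nondegenerate solutions, both with $x>0$, because $\nu^3>8n^2$.
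\end{proof}

\subsection{The case $x_3>x_2$}
By Lemma \ref{loc}, $K<n\kappa^2\le r^2/(2p)$ and $0<\alpha<P$. With these bounds the second equation of \eqref{a1} forces $\zeta>1/2$ for $p=2$, and $\zeta>1$ for $p\ge3$. For $p\ge4$ use $\zeta(1-\zeta)/(2-\zeta)<0.172$ on $[0,1]$. In that case it then follows that $\zeta>2q/r$, and that
\begin{equation}\label{K}
K<\max_{\zeta>1}\frac{(2-\zeta)(r\zeta-2q)}{\zeta(\zeta-1)}=4(p-2)-4\sqrt{(p-2)^2-1}.
\end{equation}
Thus $0<T<T_1$, where $T_1=3/2,\ 1,\ 4/r$ for $p=2$, $p=3$, $p\ge4$. Put $S=2-T$. The second equation of \eqref{a1} becomes
\[
\Theta:=KS(1-T)-T(4-rT)+(4pT-8)\eta+(4q+nS)\eta^2=0 .
\]

\begin{lemma}\label{convex}
Let $p\le3$, or let $p\ge4$ and $N\ge8q$. Then \eqref{a2} determines $u<\kappa$ and $\eta\ge0$ as smooth functions of $T\in[0,T_1]$. The function $\Theta(T)$ is strictly convex, and it is positive at $0$ and at $T_1$.
\end{lemma}
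\begin{proof}
Put $\lambda=q/N$ and $a=\lambda T$. Then $\kappa\le8/13$ and $a\le\kappa/4$. The first equation of \eqref{a2} makes $u$ a decreasing function of $\eta$. The second, $au^2=\eta(2\kappa-2u+\kappa\eta)$, then determines $\eta$. We get $u\le0.845\kappa\le0.52$ and $\eta\le0.576\kappa^2$.

Let dots denote $d/da$, and put $Z=\kappa y-u$ and $b=(au+\eta)/(1-u)$. Then
\begin{gather*}
0<\dot u\le\frac1{2(1-u)},\qquad \dot\eta=\frac{u^2+b}{2(Z+b\eta)}\le2.3,\qquad \frac{\kappa+b}Z\le13,\\
(Z+b\eta)\ddot\eta=2u\dot u+(a+b)\dot u^2+2\dot u\dot\eta-(\kappa+b)\dot\eta^2 .
\end{gather*}
As $Z\ge\kappa\eta$, the function $\eta^2$ is convex. With primes denoting $d/dT$,
\[
\Theta''=2r+\big[2K-2(3-2T)K'\big]+\big[S(1-T)K''+(4q+nS)(\eta^2)''\big]+\big[(8p-4n\eta)\eta'+(4pT-8)\eta''\big].
\]

We have $0<K'\le n\lambda u/(1-u)$ and $n\lambda^2\le q^2/(8p)$. So the first bracket is at least $-9q^2/(16p(1-u)^2)$. This exceeds $-3.3$ for $p\le3$. It exceeds $-1.18q^2/p$ for $p\ge4$, where $u<0.308$.

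Next, $(1-u)K''=n(2u'^2-u(\eta^2)'')$ and $Su\le1$. So the second bracket is nonnegative if $T\le1$, and it exceeds $-0.1$ otherwise.

For the third bracket note that $4n\eta\le1.16r^2/p$, and that $\lambda\le1/13,\ 2/13,\ 1/8$ for $p=2$, $p=3$, $p\ge4$. If $T\ge2/p$, use $\eta''\ge-13\eta'^2$ and $\eta'\le2.3\lambda$. If $T\le2/p$, then $a\le\kappa/6$ and $u\le0.762\kappa$, whence $8\eta''\le65\lambda^2+31.7\eta'q/r$. In both cases the bracket exceeds $-1.6$.

Hence $\Theta''>0$. The signs at the endpoints are immediate from $K<r^2/(2p)$.
\end{proof}

\begin{prop}\label{A2}
The number of Einstein metrics of type a with $y>1$ is two if $n\ge n_8(p)$, and zero otherwise.
\end{prop}
\begin{proof}
For $p=2$ we have $n\ge9$, and $\Theta(1)=-1+(n+4)\eta^2<0$. For $p=3$ we have $n\ge7$. At $T=2/3$ we then have $K<1.55$ and $\eta\le0.204\kappa^2$, so $\Theta<-8/9+0.69+0.11<0$. Lemma \ref{convex} settles both cases.

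Let $p\ge4$. Put $e=1/r$, $R=r+qT/2$, $W=4r-2Nu$, and
\begin{gather*}
\Phi(T)=\frac{R^2S(1-T)}{T(4-rT)}+R-4p,\qquad
\mathcal E=\frac{qR^2\,(4pT-8+(4q+nS)\eta)}{n(W+2r\eta)(4-rT)},\\
\Gamma=4p^2-2pR-\frac{N^2u^2}4+N^2\Big(\frac{\eta^2}u+\frac{\eta^4}{4u^2}\Big).
\end{gather*}
By \eqref{a2}, $R^2/K=n+4p-R+\Gamma/n$ and $\eta=qTu^2/(W+2r\eta)$. Hence
\begin{equation}\label{sign}
\Theta\ \text{ has the sign of }\ \Phi+\mathcal E-n-\Gamma/n .
\end{equation}
Write $T=2e(1+t)$. Then
\[
\Phi=5-3r-2e+\frac{r^3}2\cdot\frac{G_0-G_1t-G_2t^2+G_3t^3+G_4t^4}{1-t^2},
\]
where
\begin{align*}
G_0&=1-e-7e^2+9e^3+10e^4-20e^5+8e^6,& G_3&=-e^3+16e^4-44e^5+32e^6,\\
G_1&=e+10e^2-21e^3-24e^4+68e^5-32e^6,& G_4&=2e^4(1-2e)^2,\\
G_2&=3e^2-11e^3-28e^4+84e^5-48e^6.
\end{align*}
Put $\Pi=(4r^3-4r^2-53r+55)/8$ and $V_0=1-e-\frac{29}4e^2+\frac{15}4e^3$. Then $\Pi=5-3r+r^3V_0/2$.

\step{Step 1. Bounds at a solution.} From $d^2<\beta$ we get $n>2+2r(1-u)^2/(u(2-u))$. With \eqref{K} this gives $u<1/3,\ 1/7,\ 1/25$ for $r\ge5,\ 6,\ 9$ respectively. It also gives $n>\sqrt3\,r$. Since $Nu\le R/(1-u/2)$, we have $qT/W<0.47$. It follows that
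\begin{equation}\label{GE}
\Gamma\le4p^2-2pR-\frac{R^2}4,\qquad -n\mathcal E\le\frac{4qR^2(2-pT)_+}{W(4-rT)} .
\end{equation}
We use below that $n+C/n$ increases in $n$ when $C\le3r^2$.

If $t\le0$, then $\Phi\ge5-3r-2e+r^3G_0/2>\Pi+3.4$ and $\Gamma-n\mathcal E\le3r^2$. So \eqref{sign} gives $n>\Pi$. If $t\ge0$, then $R\ge r+1-2e$, and $(2-pT)/(4-rT)\le e$.

\step{Step 2. Nonexistence for $r\ge9$.} Let $t\ge0$ and $V=V_0-\frac{37}3e^4+10e^5$. The expression $4(G_0-V)(V-G_2-e^3)-G_1^2$ equals $e^4$ times
\[
\tfrac1{12}+\tfrac{343}6e-\tfrac{2225}4e^2+\tfrac{1132}3e^3+\tfrac{7520}9e^4-\tfrac{15368}3e^5+\tfrac{22528}3e^6-3776e^7+512e^8,
\]
which is positive for $e\le1/9$. As $G_3\ge-e^3$, this shows that $\Phi\ge\Pi-\frac{49}6e+5e^2$. By \eqref{GE}, $\Gamma-n\mathcal E\le1.75r^2-6.45r+12.5$. This is less than $(3.5e-2.5e^2)n_-$, where
\[
n_-=\Pi-\tfrac{35}3e+\tfrac{15}2e^2 .
\]
So every solution has $n>n_-$.

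\step{Step 3. Existence for $r\ge9$.} Let
\[
n\ge n_+=\Pi-\tfrac{373}{32}e+\tfrac{53}2e^2-35e^3,
\]
and take $t=(e+11e^2)/2$. Put $V=V_0-\frac{197}{16}e^4+25e^5-90e^6$. Then
\[
G_0-V-G_1t+(V-G_2+G_3t+G_4t^2)t^2\le e^5(-0.4-29e+175e^2+651e^3)<0 .
\]
Hence $\Phi<\Pi-\frac{261}{32}e+12.5e^2-45e^3$. At this point $4pT\le8$, $R\le r+1$, $u\le3e^2$, $W\ge1.75r$ and $\eta\le11.6e^5$. These give $\mathcal E\le10e^3$ and
\[
\Gamma\ge1.75r^2-8.5r+4.75\ge(3.5e-14e^2)n_+ .
\]
By \eqref{sign}, $\Theta<0$. So Lemma \ref{convex} gives exactly two solutions.

\step{Step 4. The interval $(n_-,n_+)$ contains no integer.} For such an integer $n$ put $j=8(\Pi-n)$. Then $j\equiv3r+7\pmod8$ and
\[
93.25-212e+280e^2<rj<280/3-60e .
\]
In particular $73<rj<280/3$. With the congruence this leaves only
\[
(r,j)=(78,1),\ (86,1),\ (41,2),\ (28,3),\ (23,4),\ (18,5),\ (13,6),\ (11,8),\ (9,10).
\]
Each of these violates the displayed inequality. Since $\Pi-35/(3r+6)\in(n_-,n_+)$, the proposition follows for $r\ge9$.

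\step{Step 5. The values $4\le p\le7$.} The explicit function $\Phi$ and the estimates \eqref{GE} give the following bounds. The last row holds for all $n\ge n_8(p)$. It follows from $u\le1-\sqrt{1-2R/N}$ and $\eta\le qTu^2/W$.
\begin{center}
\begin{tabular}{l|cccc}
$p$&4&5&6&7\\ \hline
$2/r\le T\le2/p$: \ $\Phi\ge$&22.8&56.1&106.55&176.9\\
$2/r\le T\le2/p$: \ $\Gamma-n\mathcal E\le$&24.2&35.5&52.4&72.7\\
$T\ge2/p$: \ $\Phi\ge$&21.98&55.7&106.4&176.9\\
$T\ge2/p$: \ $\Gamma-n\mathcal E\le$&9.8&20.5&34.7&52.4\\ \hline
$T_0$&.54&.42&.34&.29\\
$T=T_0$: \ $\Phi+\mathcal E\le$&22.7&55.97&106.5&176.98
\end{tabular}
\end{center}
As $\Gamma>0$ at $T_0$, there are two solutions for $n\ge23,\ 56,\ 107,\ 177$ respectively. There are none for $n\le21,\ 55,\ 106,\ 176$.

The pair $(n,p)=(22,4)$ remains. At $T=0.52,\ 0.54,\ 0.56$ equations \eqref{a2} give
\[
(u,\eta)\approx(0.215927,\,0.010178),\quad(0.217195,\,0.010800),\quad(0.218464,\,0.011444).
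\]
Thus $\Theta=0.0086,\ 0.0071,\ 0.0100$, with errors below $10^{-4}$. By convexity $\Theta>0$ everywhere.
\end{proof}

\section{Einstein metrics of type b}

We work with the variables $(y,P,\theta,v)$, which identifies metrics differing by the interchange of $x_1$ and $x_5$. A positive solution of the equations comes from a metric of type b exactly when $\Delta>0$.

Put $\tau=\theta-1$ and $o=\omega-1$. By \eqref{E4}, the equations $R_1=R_4$ and $R_1=R_3$ read
\begin{equation}\label{b1}
rv^2=no+rf,\qquad N(\theta-v)=y(ph-qf).
\end{equation}
The first says that $\Delta=1-nPo/r$. Comparing the second with \eqref{E3} gives
\[
N(P-\kappa)h=2(P+\eta)(ph-qf).
\]
If $h=0$, this forces $f=0$, and the metric is $g_2$. So let $h\ne0$, and put
\[
\mu=f/h,\qquad k=(n+2q\mu)/N,\qquad A=\eta(n\eta-2)/(2qy).
\]
Using \eqref{E4} and $\mu D=y(\theta-1/\theta)$ we obtain
\begin{equation}\label{b2}
k(P+\eta)=\kappa+\eta,\qquad \tau+A=\frac{\mu(P+\eta)}y,\qquad \frac\tau\theta=A+\mu\eta,\qquad v=\theta-\frac{(1-k)yh}2 .
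\end{equation}

\subsection{The case $x_3\ge x_2$}
\begin{prop}\label{B1}
Besides $g_1$ there is exactly one Einstein metric of type b with $y\ge1$.
\end{prop}
\begin{proof}
We fix $p$, let $n$ be real, and consider the solutions with $y\ge1$ and $\Delta\ge0$. The value $y=1$ would give $\theta=1$ and $v=0$, so $y>1$ and $\gamma<1$. By \eqref{E4}, $\tau<r/q$.

Put $\psi=ky-1$, $\tilde P=P/y^2$, $b=n-x$ and $M=r\omega-nv\tilde P/2$. Equations \eqref{E4} and \eqref{b2} give
\begin{equation}\label{c1}
\frac{2qo}\omega=N\eta\psi,\qquad \gamma P(Ny-n)=Ny\psi(\tau\eta-P),\qquad \frac{2v}\omega=2+\eta\gamma+(2-\gamma)\psi .
\end{equation}
Equations \eqref{E1}, \eqref{E2}, \eqref{E4} and \eqref{b1} give
\begin{gather}
\omega\gamma=2co/r-(b+2)\varepsilon,\qquad v^2-1=(\omega^2-1)/\tilde P+no/r-\gamma,\label{c2}\\
\gamma M=(qv+2)o-r\varepsilon,\qquad b(r\varepsilon-2o)=\gamma(r\omega-nv\tilde P).\label{c3}
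\end{gather}

\step{Step 1. Location of the solutions.} If $o=0$, then $\psi=\gamma=0$ and we get $g_1$.

Suppose $o<0$. Then $\psi<0$, and \eqref{b2} gives $P>\eta^2>\tau\eta$. Hence $\gamma>0$. Since $\tilde P\le\omega^2/v^2$, \eqref{c2} gives $\varepsilon<o$ and
\[
b\varepsilon\ge(v-\omega)^2/\omega+(2-\omega)no/r>2no/r .
\]
This is absurd, because $b>n$ gives $b\varepsilon<no$.

So let $o>0$. Then $\psi>0$, and $\gamma$ has the sign of $\tau\eta-P$. Also $v>\omega$, by \eqref{c2} if $\gamma\le0$ and by \eqref{c1} otherwise. Equation \eqref{E2} reads $(1-\gamma)\big(r\omega-Nv\tilde Py/(y+1)\big)=qo$, so $M>pv\tilde P$. Thus $\Lambda=nv\tilde P/(2M)$ lies in $(0,n/2p)$.

If $\gamma\le0$, put $a=o/\varepsilon$. By \eqref{c3}, $(qv+2)a\le r$ and
\begin{equation}\label{c4}
b(r-2a)=\big(r-(qv+2)a\big)(\Lambda-1).
\end{equation}
Therefore
\begin{equation}\label{c5}
-1<b\le\max(0,\ n/2p-1).
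\end{equation}
If $\gamma>0$, then $1>1-\gamma=\eta(y+1)/P>(y+1)/\tau>2q/r$. This forces $p=2$, $\gamma<1/3$ and $o>1$. Then \eqref{c3} gives $b<4/\varepsilon$, so $b<4/5$.

Let $p=2$, so that $n\ge9$. For either sign of $\gamma$ we now have $v\ge3n/4+2$. If $\gamma<0$, then $\eta^2<P<0.21$, and \eqref{E4} gives $4-\theta<\theta^2/8$. So $\theta>2.92$ and $1-\gamma\le(y+1)/\tau<4/3$. Thus $|\gamma|<1/3$ always. Now \eqref{c3} gives $|b|<1/4$, so \eqref{c5} holds in every case.

Finally, $\Delta=0$ would give $r=nPo<2\tau(r-q\tau)$. This requires $p=2$ and $\tau<2.37$. Then $v^2=n\theta^2o/3<9n$, which contradicts $v>n+3/4$. Hence $\Delta>0$.

\step{Step 2. Nondegeneracy.} Let $(\hat v,\hat y,\hat P,\hat\theta)$ be a logarithmic variation annihilating the equations. Put
\[
Q=\hat P-\gamma\hat y,\qquad l=\frac{nP}{2q\theta y},\qquad \iota=1-\frac q{r(1-\gamma)}\in(0,1),\qquad \chi=\frac{(1-\iota)o}\omega,
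\]
and
\[
\Sigma=\theta^2-1+2l\theta^2\Big(1+\frac{lq}r\Big),\qquad C=1-\iota+\frac y{y+1}+\frac\chi\eta .
\]
Linearizing \eqref{E4}, the first equation of \eqref{b1}, and \eqref{E2}, we get $\hat\theta=-lQ$ and
\[
\Sigma Q=-2v^2P\hat v-\big(\gamma(\theta^2-1)+2l\theta^2q/r\big)\hat y,\qquad (C-\gamma)\hat y-(1+l\iota)Q=(1-\chi)\hat v .
\]
Eliminating $Q$ gives
\[
C_1\hat y=\big(1-\chi-2(1+l\iota)v^2P/\Sigma\big)\hat v,\qquad C_1\ge C>\tfrac12+\chi .
\]
For $C_1\ge C$ when $\gamma>0$, use $\gamma<q/r<\iota$. So a nonzero variation may be scaled to $\hat v=1$.

We have $v^2P=\theta^2-1+2l\theta^2qo/(r\omega)$ and $qo/(r\omega)<1/2$. Hence $\Sigma\ge(1+l)v^2P$. Next, $\omega<2p/q$ and \eqref{c5} give $\pi:=n\omega/(qv^2)<2/3$. Also $l\le\pi/2$, so $\Sigma<v^2P(1+\pi(1+\pi/2))<2v^2P$. It follows that $-2<\hat y<0$, and then $Q<0<\hat\theta$.

Equations \eqref{E2} and \eqref{c2} imply
\[
N\eta/y+rqv+(n+p)(q+2\omega)/v=rN .
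\]
Put $W=n\gamma\tilde P/2$. By \eqref{E4}, $N\eta/y=r-qo-W$. The variation of the left side is therefore larger than
\begin{equation}\label{c6}
r(n-1-2b)-qo-W-|\hat y|(n-q\omega+W).
\end{equation}
It suffices to show that \eqref{c6} is nonnegative.

For $p=2$ this follows from $|b|<1/4$ and $W<0.3$. For $p\ge3$ we have $W\le0$, so the subtracted terms sum to at most $\max(qo,\,2n-2q)$. By \eqref{c5}, $r(n-1-2b)\ge2n-2q$. If $n\ge r/p$, then also $r(n-1-2b)\ge x>qo$.

Suppose finally that $n<r/p$ and $r(n-1-2b)<qo=ax$. Then $p\ge6$, $\Lambda<1/10$, $b\le0$ and $1\le x<7/6$. Now \eqref{c4} gives $a>r/(r+14x/9)>0.794$, and \eqref{c2} gives $\tilde P>0.776$. By \eqref{E4}, $4p/y>2q\omega+n\tilde P>2p$. So $\tilde P\le1-1/y^2<3/4$, a contradiction.

\step{Step 3. Continuation.} We have $1<\omega<v<(n+p)/q$ and $1<y<\theta<2p/q$. Also $P\le\theta^2/v^2$, and \eqref{b1} and \eqref{E4} keep $P$ away from $0$. By Step 1, no limit of our solutions has $\Delta=0$ or $y=1$ or equals $g_1$. So continuation applies.

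As $n\to\infty$, Step 1 gives $P=O(n^{-2})$ and $\eta\to0$, and $\gamma$ stays bounded. In the variables $(\theta,\ v/n,\ n^2P,\ \gamma)$ the limiting system is triangular. Its unique solution is nondegenerate:
\[
\theta=2p/q,\qquad v/n=1/q,\qquad v^2P=\theta^2-1,\qquad 1-\gamma=2q/r .
\]
It has $\Delta=1$. So the number of solutions is one.
\end{proof}

\subsection{The case $x_3<x_2$}
\begin{prop}\label{B2}
Besides $g_2$ there is at most one Einstein metric of type b with $y<1$. It exists if $n>p$, and it does not exist if $n\le3$.
\end{prop}
\begin{proof}
Put $U=\varepsilon/h$ and $j=1-2\mu$. By \eqref{b2} and \eqref{E4},
\begin{gather}
U=\frac{\mu P}{\theta+1}-\frac{(1-k)y}2,\label{d1}\\
N(\theta+1)U=-2pyj+(p-q\mu)\Big(y\tau+\frac{n\xi^2}q\Big)+2p\xi\Big(\mu+\frac1q\Big).\label{d2}
\end{gather}
Equation \eqref{E1} becomes
\begin{equation}\label{d3}
j=(n-2-r\varepsilon)U .
\end{equation}
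The condition $\Delta>0$ is equivalent to each of
\begin{equation}\label{d4}
(1-k)D>2ud,\qquad d^2+(1-k)y\xi<\beta,\qquad kD<y^2-d^2 .
\end{equation}

\step{Step 1. We have $\tau>0$ and $h>0$.} If $\tau\le0$, then $\mu\ge A/\xi>0$, so $\tau<0$ and $h<0$. Now \eqref{E4} gives $n\xi>ry$, whence $\mu>1/2$. Also $U>0$, by \eqref{d1} if $k\ge1$, and otherwise by \eqref{d2} and $y\tau>-\mu\xi$. This contradicts \eqref{d3} for $n\ge3$. For $n=1$, \eqref{d3} gives $2\mu-1<U<\mu+q\mu y/N$. This is impossible, since $y<1/(r+1)$ and $\mu>1.4$.

Let $\tau>0>h$, and put $t=\tau/\theta$. By \eqref{b2}, $P<\xi$ and
\[
0<A(1+y)<t(1-\theta y)=\theta t(\xi-t)<\xi^2/(4y).
\]
Hence $q>2n(1+y)$, $t<3/5$ and $2qy>\frac53n\xi(1+y)$. Since $\mu<0$, \eqref{d4} gives $Nd^2+2py\xi<n-2$. But the left side exceeds $\frac53n\xi^2(1+y)>n$ if $y\le0.3$. It exceeds $4n(1+y)\big(y\xi+(1-\sqrt\xi)^2\big)>n$ if $y\ge0.3$.

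From now on $\mu,D>0$. Then \eqref{E4} gives $n\xi<y(r-q\tau)$, so $y>n/c$. Also $2q\mu y<2+n\xi$. If $\mu\ge1/2$, then $U>0$ as above. If $\mu<1/2$, then $k<1$ and $n\ge3$ by \eqref{d4}, and $U>0$ by \eqref{d3}. Thus $\varepsilon>0$.

\step{Step 2. We have $\mu<1/2$, $n\ge4$ and $2r\varepsilon\le n-2$.} We first exclude $n=3$ with $\mu<1/2$. There \eqref{d4} gives $Nd^2+ry\xi<1$, and $k\le7/13$. Together with $y>3/c$ this gives successively $y>0.78$, $P=\xi+(y-\beta)/k>1.52$, $y>0.94$, $P>1.66$ and $Nd^2>1$. This is absurd.

\case{Case of $k>1$.} This includes $n=1$. Here $P<1$, so \eqref{d1} gives $2U<2\mu-1$. Then $r\varepsilon>n$ by \eqref{d3}. On the other hand $h\le\theta y$ and $N(k-1)<2/y-q$, so $r\varepsilon<r\tau+r\theta/(2qN)$. Moreover $y<\nu/N$.

For $n\ge3$ the last inequality gives $q\tau<r-n\xi/y<2-q/5$, and so $r\varepsilon<n$. For $n=1$, \eqref{d4} gives $\theta-1/\theta<Ny/(2q)$. Hence $q\tau<0.27Ny<0.81$, and then $y<1/p$ by \eqref{E4}. So $q\tau<0.585$ and $r\varepsilon<1$. Thus this case does not occur.

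\case{Case of $k\le1$ and $P\le1$.} Here $\varepsilon\le\tau$ and $\theta-1/\theta\le\mu y$. So $\tau\le ay$, where $a=\mu/2+\mu^2y/8$. By \eqref{E4},
\[
\frac{2r\varepsilon}n\le\varphi:=\frac{a(1+\xi^2)}{1-qay/r}.
\]
If $\mu\le1/2$, then $\varphi\le1/2$, which gives the claim for $n\ge4$.

If $1/2\le\mu\le p/q$, then $U<\mu/2$, and \eqref{d3} gives $r\varepsilon\ge n+2-2/\mu$. Put $a_1=\mu(4+\mu)/8$. For $q\le3$ this contradicts $r\varepsilon\le ra_1$. For $q\ge4$ we have $\varphi\le\max\big(2a_1,\ a_1/(1-qa_1/r)\big)$. This is less than $10/3-4/(3\mu)$ for $\mu\le1$, and less than $2$ for $\mu\ge1$. Again we have a contradiction.

\case{Case of $P>1$.} By \eqref{d4}, $k<1$, $d<y$ and $n\ge3$. Since $\theta\ge uv$ and $k\ge q\mu/p$,
\[
u(v-1/v)\le\theta-1/\theta\le\mu y/k\le py/q .
\]
Thus $x+X\le pw$, and $\varepsilon\le w/(1-w)\le y/\xi$. By \eqref{I}, $2x=x+X+X\varepsilon\le n+1$. Lemma \ref{gap} now gives $x<\nu/4$ and $r\varepsilon<n-2$. For $n=4$ and $p\ge8$ the latter follows directly from $x<3/2$. So $\mu<1/2$ by \eqref{d3}.

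Lemma \ref{gap} also gives $2r\varepsilon<n-2$, provided we check that $ry\le3$ when $n=4$ and $p\ge8$. There \eqref{d4} gives $ry\xi<2$, and \eqref{I} gives $y<2/3$. Hence $y<1/3$ and $ry<3$.

\step{Step 3. Uniqueness.} We first show that a solution has $P\le1+y$. From $U>0$ we get $\mu P>(1-k)y$, and $\mu<1/2$ gives $\kappa\mu\le k-\beta$. Substituting $k=(y-\beta)/(P-\xi)$ yields $\beta P^2<\kappa^2y$. Suppose $P>1+y$. Then $\beta(1+y)^2<(1-\beta)^2y$, so $\beta<3-2\sqrt2$. But \eqref{d4} and $d>(\sqrt2-1)y$ give
\[
\beta>\frac{y\xi+2(\sqrt2-1)^2y^2}{1+y}.
\]
This contradicts the second of the two upper bounds for $y\ge0.27$, and the first for $y\le0.27$.

By \eqref{b2}, all solutions lie on the curve
\[
(1-A+\mu\xi)\Big(1-A+\frac{\mu(2r-N\xi)}{y(n+2q\mu)}\Big)=1,\qquad 0<\xi<r/c,\quad 0<\mu<A/\xi,
\]
whose two positive factors are $1/\theta$ and $\theta$. The product increases in $\mu$, and it exceeds $1$ at $\mu=A/\xi$. So the curve is a graph $\mu(\xi)$. On it $\mu\to0$ as $\xi\to0$, and $\mu$ tends to a value above $1/2$ as $\xi\to r/c$. With $P$ and $v$ defined by \eqref{b2}, every equation except \eqref{d3} holds on the curve.

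Let primes denote $\xi\,d/d\xi$. Differentiating the two factors, for $n\ge3$, gives
\[
\theta'=\theta^2(A'-\mu\xi-\xi\mu'),\qquad \theta'\le\mu'(P-\xi)/y-A' .
\]
Since $A'\ge A>\mu\xi$, it follows that
\begin{equation}\label{d5}
\mu'>0,\qquad -\theta^2\xi\mu'\le\theta'\le\theta\mu'D/(2y).
\end{equation}
Where $k<1$ we also have $P'\le-\xi(P-\kappa)/(y-\beta)$. Hence the inequality $P\le1+y$ persists as $\xi$ increases.

So between two solutions we have $\mu<1/2$ and $P\le1+y$. There $D/y\le2$, $\theta<1.62$ and $\theta'\le\theta\mu'$. Also
\[
\Big(\log\frac D{yP}\Big)'\le\frac{\xi\big((P-1)^2-y^2\big)}{yPD}\le0\qquad\text{if }P>1,
\]
and for $P\le1$ this derivative is negative because $D\le y^2$. Thus $\mathcal H=hj$ and $j(\theta+1)$ decrease.

Differentiate \eqref{d2}, using \eqref{d5} and $qy\tau+n\xi^2<ry$. This gives
\[
N\big((\theta+1)U\big)'\ge\mu'\big(4py+2p\xi-ry-py\xi\theta^2\big)+p\xi(2-2\mu-\tau)>0 .
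\]
Therefore $\mathcal X=U/j$ increases. Equation \eqref{d3} says that $(n-2)\mathcal X-r\mathcal H\mathcal X^2=1$, and Step 2 says that $2r\mathcal H\mathcal X\le n-2$ at a solution. Two solutions with $\xi_1<\xi_2$ would give
\[
1=(n-2)\mathcal X_2-r\mathcal H_2\mathcal X_2^2>(n-2)\mathcal X_1-r\mathcal H_2\mathcal X_1^2>1 .
\]

\step{Step 4. Existence.} Let $n\ge r$, so that $n\ge5$. On the curve, \eqref{E4} gives $P<2y$. At the point $\mu=1/2$ we have $\theta-1/\theta<1-\tau/3$. So $r\varepsilon<r/2<n-2$ and $(n-2-r\varepsilon)U>j$ there. As $\xi\to0$ we have $U<0$, and the opposite inequality holds. Hence \eqref{d3} has a solution with $\mu<1/2$.

If $P\le1$, the first form of \eqref{d4} is clear. Otherwise
\[
Nd^2+2py\xi<n\big(3(\sqrt{2y}-1)^2+2y\xi\big)<0.54n<n-2,
\]
which gives the second form. So the solution is a metric of type b.
\end{proof}

\section{Proofs of Theorems A and B}

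For $N\le12$ both theorems follow from Table 1. Let $N\ge13$. By Lemma \ref{iso} the isometry classes of Einstein metrics, up to scale, are as follows.

\begin{center}
{\bf Table 2.} The invariant Einstein metrics on $M_{n,p}$\\[2pt]
\begin{tabular}{l|l|l}
Class & Number & Reference\\ \hline
K\"ahler & 2 & Section 2\\
type a, $x_3<x_2$ & 2 & Proposition \ref{A1}\\
type a, $x_3\ge x_2$ & 2 if $n\ge n_8(p)$, otherwise 0 & Lemma \ref{loc}, Proposition \ref{A2}\\
type b, non-K\"ahler, $x_3\ge x_2$ & 1 & Proposition \ref{B1}\\
type b, non-K\"ahler, $x_3<x_2$ & 0 or 1 & Proposition \ref{B2}
\end{tabular}
\end{center}

The last entry is $1$ if $n>p$, and it is $0$ if $n\le3$. Since $n_8(p)>p$, the total is eight for $n\ge n_8(p)$, and five or six otherwise. This proves both theorems.\qed

\end{document}
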